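\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tK}{\widetilde{K}}
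\newcommand{\tR}{\widetilde{R}}
\newcommand{\fn}{\mathfrak{n}}

\title{Chai's conjecture for Jacobians over arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of Chai's conjecture on the base change conductor survives when the residue field, of characteristic $p$, is not assumed perfect. Given a smooth proper curve $X$, the conjecture holds for the semiabelian Jacobians of all curves with normalisation $X$ if and only if the residue field is perfect or the coherent cohomology of a regular model of $X$ computes the Lie algebra of the Néron model. In particular it holds whenever the genus is not congruent to $1$ modulo $p$, and it fails in every other genus as soon as the residue field is imperfect. For arbitrary semiabelian varieties we give an exact formula for the failure of additivity. We deduce that, over an imperfect residue field, additivity holds for an extension and all its push-outs only if the sequence of Néron Lie algebras is exact.
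\end{abstract}

\tableofcontents

\section{Introduction}

Let $R$ be a Henselian discrete valuation ring with uniformiser $\pi$, field of fractions $K$, and residue field $k$ of characteristic $p>0$. We do not assume that $k$ is perfect. By an \emph{extension} of a semiabelian $K$-variety $E$ we mean an exact sequence
$$0\to T\to G\to E\to 0$$
in which $T$ is a torus. The main case is that in which $E$ is an Abelian variety. Let $\sT$, $\sG$ and $\sE$ be the Néron lft-models. Choose a finite separable extension $L/K$ over which $G$ has semiabelian reduction, and let $\sG_L$ be the Néron lft-model of $G_L$. Chai's \emph{base change conductor} is
$$c(G):=\frac1{e_{L/K}}\,\ell_{\Og_L}\big(\coker((\Lie\sG)\otimes_R\Og_L\to\Lie\sG_L)\big),$$
and we call
$$\Delta(G/E):=c(G)-c(T)-c(E)$$
the \emph{defect} of the extension.

Chai \cite[(8.1)]{Chai} conjectured that the defect vanishes if $k$ is perfect and $E$ is Abelian. He proved this when $k$ is finite or $K$ has characteristic zero; see also \cite{CLN}. Overkamp \cite{Ov} proved the conjecture when $G$ is the Jacobian of a proper curve. Overkamp and Suzuki \cite{OS} then proved it for all extensions, still with $k$ perfect, and showed that this last hypothesis cannot simply be omitted. It remains to find out what is true without it.

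There is one elementary reason for the defect to vanish. We call the extension \emph{Néron-exact} if the sequence $0\to\Lie\sT\to\Lie\sG\to\Lie\sE\to0$ is exact; such an extension has defect zero over any residue field. The theorems just recalled are interesting because many extensions, including some Jacobians \cite{Ov}, are not Néron-exact.

Our first result settles the question for Jacobians in terms of the normalisation. Let $X$ be a smooth proper curve over $K$, not necessarily connected. An \emph{$X$-curve} is a reduced proper curve $C$ with normalisation $X$ such that $\Pic^0_{C/K}$ is semiabelian. Then $\Pic^0_{C/K}$ is an extension of $J:=\Pic^0_{X/K}$, and we write $\Delta(C)$ for its defect. If $\sX$ is a proper flat regular model of $X$, there is a canonical map
$$\lambda\colon H^1(\sX,\Og_{\sX})\to\Lie\sJ,$$
which becomes an isomorphism over $K$.

\begin{theorem}[Theorem \ref{mainthm}]\label{introA}
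We have $\Delta(C)=0$ for all $X$-curves $C$ if and only if $k$ is perfect or $\lambda$ is an isomorphism.
\end{theorem}

This leads to a condition on the genus which is best possible over every $K$ with imperfect residue field.

\begin{theorem}[Theorem \ref{genusthm}]\label{introB}
If no connected component of $X_{\overline K}$ has genus congruent to $1$ modulo $p$, then $\Delta(C)=0$ for all $X$-curves $C$, whatever $k$ may be. Conversely, let $g\equiv1\pmod p$ be positive and suppose that $1<p^s\le[k:k^p]$. Then there is a geometrically integral proper curve $C$ over $K$ of geometric genus $g$, with semiabelian Jacobian, such that $\Delta(C)\le 1-p^s$.
\end{theorem}

The proofs rest on an exact formula for the defect of an arbitrary extension. Filter $E(K)$ by the kernels of the maps $\sE(R)\to\sE(R/\pi^n)$. We shall construct smooth $k$-group schemes $Q_0,Q_1,\dots$ which parametrise the graded pieces of the image of $G(K)\to E(K)$, over all strictly Henselian complete extensions of $R$ of ramification index one with separable residue extension.

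\begin{theorem}[Theorem \ref{formula}]\label{introC}
For every extension and every $k$,
$$c(G)=c(T)+c(E)+\sum_{n\ge0}(\dim E-\dim Q_n).$$
\end{theorem}

If $k$ is perfect, each summand vanishes, and we recover the additivity theorems of \cite{Ov} and \cite{OS}. If $k$ is imperfect, the formula leads to an analogue of Theorem \ref{introA} for all semiabelian varieties. An extension $G'$ of $E$ is a \emph{push-out} of $G$ if there is a homomorphism $G\to G'$ over $E$.

\begin{theorem}[Theorem \ref{pushthm}]\label{introD}
Let $k$ be imperfect. An extension is Néron-exact if and only if all its push-outs have defect zero. If it has defect zero without being Néron-exact, then the defects of its push-outs are unbounded below.
\end{theorem}

We also show that $\Delta(C)=\ell_R(\coker\lambda)-\ell_R(\ker\lambda)$ if $X$ is geometrically connected and $C$ has a rational point. For such curves, Chai's conjecture is therefore equivalent to the equality of lengths proved by Liu, Lorenzini and Raynaud \cite[Theorem 3.1]{LLR} for perfect $k$. In Paragraph \ref{examplepar} we show that this equality fails whenever $K$ has characteristic $p$ and $k$ is imperfect. The resulting Jacobians have positive defect and the smallest possible dimension. We do not know whether, for fixed $X$ and finite $[k:k^p]$, the numbers $\Delta(C)$ can be unbounded.

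Several of our tools are borrowed. The comparison of Lie algebras with groups of points by means of dilatations goes back to \cite[Section 2]{LLR}, and was applied to Chai's conjecture in \cite{Ov,OS}. Rigidified Picard functors are due to Raynaud \cite{Ray}; their relation with Néron models is studied in \cite{LLR,Ov,JRS}. Relatively perfect extensions were used to study Néron models in \cite{OS2}. The main additional observation is that, over an imperfect field, a homomorphism which is not smooth can have sufficiently many points in its image only if its source has excess dimension (Lemma \ref{jetlem}). Most of the work consists in enlarging the image of $G(K)\to E(K)$ without making $\sG\to\sE$ smooth.

\section{Preliminary results}

\subsection{General background}

All group schemes are commutative, and Néron lft-models are denoted by the corresponding script letters. If $A$ is an integral $K$-algebra, $\Og_A$ is the integral closure of $R$ in $A$. A torus is \emph{induced} if it has the form $\Res_{A/K}\Gm$ with $A$ étale over $K$. A \emph{test ring} is a complete discrete valuation ring $R'\supseteq R$ with uniformiser $\pi$, whose residue field $k'$ is separably closed and is a separable (possibly transcendental) extension of $k$. Its field of fractions is denoted by $K'$. We shall use the following facts.

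\begin{itemize}
\item[(B1)] Semiabelian varieties have Néron lft-models. These commute with Weil restriction along finite separable extensions, and $\sG(R')=G(K')$ for all test rings \cite[Chapters 10.1, 10.2]{BLR}. The Néron lft-model of $\Res_{A/K}\Gm$ has Lie algebra $\Og_A$.
\item[(B2)] If $F$ is the field of fractions of a Henselian discrete valuation ring with algebraically closed residue field, then $H^1(F,T)=0$ for all $F$-tori $T$. See \cite[Lemma 4.3]{Chai}; one reduces to the complete case by \cite[Chapter 3.6, Corollary 10]{BLR}.
\item[(B3)] A group scheme $H$ locally of finite type over $k$ has a maximal smooth closed subgroup scheme. It has the same points as $H$ in all separable extensions of $k$, and every morphism from a smooth scheme to $H$ factors through it \cite[Lemma C.4.1]{CGP}.
\item[(B4)] Let $\mathscr H$ be a smooth $R$-group scheme and $N\subseteq\mathscr H_k$ a smooth closed subgroup scheme. The dilatation of $\mathscr H$ in $N$ is a smooth $R$-group scheme with the same generic fibre. A morphism from a flat $R$-scheme to $\mathscr H$ factors through it if and only if the special fibre maps to $N$ \cite[Chapter 3.2]{BLR}. Its Lie algebra is thus the preimage of $\Lie N$ in $\Lie\mathscr H$.
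\item[(B5)] (Strong approximation \cite{PP}.) Let $(\Lambda,\fn)$ be a complete Noetherian local ring and $W$ an affine $\Lambda$-scheme of finite type. If $W(\Lambda/\fn^m)\ne\emptyset$ for all $m$, then $W(\Lambda)\neq\emptyset$.
\end{itemize}

\subsection{Smoothness and the defect}

Let $\sE$ be any smooth $R$-group scheme, and let $\widehat\Og\cong\widehat R[\![z_1,\dots,z_g]\!]$ be its completed local ring at the origin of the special fibre. The completed strict Henselisation $R^\circ$ of $\widehat\Og_{(\pi)}$ is a test ring, and there is a tautological point $x^\circ\in\sE^0(R^\circ)$. The next lemma is a variant of \cite[Lemma 4.3]{LL}.

\begin{lemma}\label{smoothlem}
For a homomorphism $f\colon\sG\to\sE$ of smooth $R$-group schemes, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lie f$ is surjective;
\item[(b)] $f$ is smooth;
\item[(c)] $\sE^0(R')\subseteq f(\sG(R'))$ for all test rings $R'$;
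\item[(d)] $mx^\circ\in f(\sG(R^\circ))$ for some integer $m$ prime to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
The implication (a)$\Rightarrow$(b) is the differential criterion for smoothness. If $f$ is smooth, the image of $f_k$ is an open subgroup, so it contains $\sE^0_k$. The fibre of $f$ over a point of $\sE^0(R')$ is then smooth over $R'$ with non-empty special fibre, and so has a section. This gives (c), which implies (d).

Assume that $f(y)=mx^\circ$, and let $\bar x,\bar y$ be the reductions of $x^\circ,y$, with values in the residue field $k^\circ$ of $R^\circ$. The derivations $\partial/\partial z_i$ extend to $k^\circ$, so $\bar x^*\Omega_{\sE_k/k}\to\Omega_{k^\circ/k}$ is injective. The same holds for $m\bar x$, because multiplication by $m$ is étale. The map for $m\bar x$ factors through $\bar y^*\Omega_{\sG_k/k}$. Hence the tangent map of $f_k$ is surjective at $\bar y$, and by translation at the origin. Nakayama's lemma gives (a).
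\end{proof}

Parts (i) and (ii) of the following lemma are essentially known; compare \cite[Remark 4.8]{Chai}, \cite[Proposition 4.1.1]{CLN} and \cite[Section 2]{OS}.

\begin{lemma}\label{defectlem}
Let $0\to T\to G\to E\to0$ be an extension.
\begin{itemize}
\item[(i)] It is Néron-exact if and only if $\sG\to\sE$ is smooth. This is the case if $G(K')\to E(K')$ is surjective for all test rings, for instance if $T$ is induced.
\item[(ii)] We have
$$\Delta(G/E)=\ell_R\big(\coker(\Lie\sG\to\Lie\sE)\big)-\ell_R\big((\Lie\sG\cap\Lie T)/\Lie\sT\big).$$
\item[(iii)] Let $G'$ be another extension of $E$. If $G(K')$ and $G'(K')$ have the same image in $E(K')$ for all test rings, then $\Delta(G/E)=\Delta(G'/E)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\sG\to\sE$ is smooth, its kernel is a smooth model of $T$. It receives a map from $\sT$, and maps to $\sT$ by the Néron property, so its Lie algebra is $\Lie\sT$. The rest follows from Lemma \ref{smoothlem} and Hilbert's Theorem 90.

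(ii) Choose $L$ so that it also splits $T$. By (i), the extension is Néron-exact over $L$. The lattice $\Lie\sG$ is an extension of its image in $\Lie\sE$ by $\Lie\sG\cap\Lie T$. Denote the two lengths in the statement by $a$ and $b$, in this order. After tensoring with $\Og_L$, the image has colength $e_{L/K}(c(E)+a)$ in $\Lie\sE_L$, and the intersection has colength $e_{L/K}(c(T)-b)$ in $\Lie\sT_L$. The sum of these colengths is $e_{L/K}c(G)$.

(iii) Let $T'$ be the kernel of $G'\to E$. By (i), both projections of $G\times_EG'$ are Néron-exact. Hence $c(G)+c(T')=c(G\times_EG')=c(G')+c(T)$.
\end{proof}

\subsection{Points in a relatively perfect extension}

Let $\tk$ be a separable closure of the field obtained from $k$ by adjoining countably many indeterminates together with all their $p$-power roots. Then $\tk$ is separable over $k$, and $\tk=\tk^p[k]$. We fix a test ring $\tR$ with residue field $\tk$ \cite[$0_{\mathrm{III}}$, (10.3.1)]{EGA}, and denote its field of fractions by $\tK$.

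\begin{lemma}\label{jetlem}
Suppose that $p^s\le[k:k^p]$, and let $H$ be a smooth $k$-group scheme of dimension $g$. There is a point $x\in H^0(\tk)$ with the following property. If $\phi\colon Q\to H$ is a homomorphism of smooth $k$-group schemes and $x\in\phi(Q(\tk))$, then
$$\dim Q\ge g+(p^s-1)(g-\rk\Lie\phi).$$
\end{lemma}

\begin{proof}
Choose $p$-independent elements $a_1,\dots,a_s\in k$ and derivations $D_i$ of $k$ with $D_ia_j=\delta_{ij}$. Extend the $D_i$ to $\tk$ so that they kill the indeterminates and their roots. Choose distinct indeterminates $t_{\nu,j}$ for $\nu\in\{0,\dots,p-1\}^s$ and $1\le j\le g$, and put
$$\xi_j:=\sum_\nu a^\nu t_{\nu,j}.$$
The $\xi_j$ are algebraically independent over $k$. Let $z_1,\dots,z_g$ be étale coordinates on a non-empty open subset of $H^0$. Since $\tk$ is separably closed, this subset has a $\tk$-point $x$ with $z_j(x)=\xi_j$ for all $j$.

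Suppose that $x=\phi(y)$. Put $\rho:=\rk\Lie\phi$, and let $F\subseteq\tk$ be the field generated over $k$ by the coordinates of $y$. It contains the $\xi_j$ and has transcendence degree at most $\dim Q$. The tangent map of $\phi$ has rank $\rho$ everywhere, so the $d\xi_j$ span a subspace of $\Omega_{F/k}$ of dimension at most $\rho$. After renumbering, this subspace is spanned by $d\xi_1,\dots,d\xi_\rho$. By \cite[Theorem 26.5]{Mat}, all the $\xi_j$ then lie in $kF^p(\xi_1,\dots,\xi_\rho)$, and hence in
$$F_1:=kF^p(t_{\nu,l}\colon l\le\rho).$$
The field $F_1$ is stable under the $D_i$. Applying the operators $D^\nu$ to $\xi_j$ and using descending induction on $|\nu|$, we see that $F_1$ contains all $p^sg$ indeterminates $t_{\nu,j}$. On the other hand, $F_1\subseteq F(t_{\nu,l}\colon \nu\ne0,\ l\le\rho)$. Comparing transcendence degrees gives $p^sg\le\dim Q+(p^s-1)\rho$.
\end{proof}

\subsection{Extensions with perfect residue field}

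Let $v$ be the valuation on $K^{\mathrm{sep}}$ with $v(\pi)=1$. We call a subextension $M$ of $K^{\mathrm{sep}}/K$ \emph{perfecting} if $v(M^\times)=\Z$ and the residue field of $M$ is the perfect closure $k^{\mathrm{perf}}$ of $k$. Every subextension with value group $\Z$ and purely inseparable residue extension is contained in a perfecting one. Indeed, by Zorn's lemma it is contained in a subextension $M$ which is maximal with these two properties. If the residue class of some $a\in\Og_M$ were not a $p$-th power, we could enlarge $M$ by a root of $Z^p+\pi Z-a$.

\begin{lemma}\label{perflem}
\begin{itemize}
\item[(i)] Let $M$ be perfecting and let $G$ be an extension of $E$. Every $x\in E(\tK)$ lifts to $G(\tK\otimes_KB)$ for some finite subextension $B$ of $M/K$.
\item[(ii)] Let $w\in K^{\mathrm{sep}}$ satisfy $v(w-u)<0$ for all $u\in K$. Then there is a perfecting $M$ such that $v(w-u)<0$ for all $u\in M$.
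\end{itemize}
\end{lemma}

\begin{proof}
(i) For finite $B\subseteq M$, the ring $\tk\otimes_k\Og_B/\pi$ is a field, because $\tk/k$ is separable. So $\tR\otimes_R\Og_B$ is a complete discrete valuation ring with uniformiser $\pi$. The union of these rings is a Henselian discrete valuation ring with field of fractions $\tK\otimes_KM$. Its residue field $\tk\otimes_kk^{\mathrm{perf}}$ is perfect and separably closed. By (B2), $x$ lifts to $G(\tK\otimes_KM)$, which proves the claim.

(ii) The numbers $v(w-u)$, for $u\in K$, are negative and lie in a discrete group. After translating $w$, we may assume that the largest of them is $v(w)$. Any perfecting $M$ will do unless $w=\pi^{-m}\epsilon$, where $m\ge1$ is an integer and $\epsilon$ is a unit with residue class $\bar\epsilon\in k^{\mathrm{perf}}$. Assume that $w$ has this form. By maximality of $v(w)$, we have $\bar\epsilon\notin k$.

Let $q\ge p$ be the least power of $p$ with $\bar\epsilon^{\,q}\in k$. Choose a lift $a\in R$ of $\bar\epsilon^{\,q}$. Replacing $a$ by $a+\pi$ if necessary, we may assume that $v(\epsilon^q-a)<2$. The polynomial $Z^q+\pi^2Z-a$ is separable and has irreducible reduction. If $b$ is a root, then $K(b)$ has value group $\Z$ and residue field $k(\bar\epsilon)$, and $\bar b=\bar\epsilon$. Let $M\supseteq K(b)$ be perfecting.

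Suppose that $v(w-u)\ge0$ for some $u\in M$. Then $\epsilon\equiv\pi^mu\pmod\pi$. The elements $\pi^mu$ and $b$ of $M$ have the same residue class, so they are congruent modulo $\pi$. Hence $\epsilon\equiv b\pmod\pi$. As $p\in\pi R$, this implies $\epsilon^q\equiv b^q\equiv a\pmod{\pi^2}$, a contradiction.
\end{proof}

\section{The defect of an extension}

\subsection{A formula for the defect}

Let $0\to T\to G\to E\to0$ be an extension and put $g:=\dim E$. Starting with $f_0\colon\sG_0=\sG\to\sE_0=\sE$, we construct homomorphisms $f_n\colon\sG_n\to\sE_n$ of smooth models of $G$ and $E$. Given $f_n$, let $N_n$ be the maximal smooth subgroup scheme of $\ker f_{n,k}$. Let $\sG_{n+1}$ be the dilatation of $\sG_n$ in $N_n$, and let $\sE_{n+1}$ be the dilatation of $\sE_n$ in the origin. By (B4), $f_n$ induces a homomorphism $f_{n+1}\colon\sG_{n+1}\to\sE_{n+1}$. We put
$$Q_n:=\sG_{n,k}/N_n$$
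and let $\phi_n\colon Q_n\to\sE_{n,k}$ be the map induced by $f_n$. For a test ring $R'$, the group $\sE_n(R')$ is the kernel of $\sE(R')\to\sE(R'/\pi^n)$. Let $I_n(R')$ be its intersection with the image of $G(K')\to E(K')$.

\begin{theorem}\label{formula}
\begin{itemize}
\item[(i)] For every test ring, $\phi_n$ identifies $Q_n(k')$ with the subgroup $I_n(R')/I_{n+1}(R')$ of $\sE_n(k')$.
\item[(ii)] There is an integer $n_0\ge1$ such that $I_{n_0}(R')=\sE_{n_0}(R')$ for all test rings. For any such $n_0$, we have $\dim Q_n=g$ whenever $n\ge n_0$.
\item[(iii)] We have $\displaystyle\Delta(G/E)=\sum_{n\ge0}(g-\dim Q_n)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By (B3), $N_n(k')$ is the kernel of $\sG_n(k')\to\sE_n(k')$. By (B4) and induction, $\sG_n(R')$ is therefore the preimage of $\sE_n(R')$ in $G(K')$. The map $\sG_n(R')\to Q_n(k')$ is surjective because $\sG_n$ and $N_n$ are smooth, and its kernel is $\sG_{n+1}(R')$. This proves (i).

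(ii) In formal coordinates along the zero sections, $f_0$ is given by power series over $R$ of the form $Uy+(\text{terms of degree}\ge2)$, where the matrix $U$ has rank $g$ over $K$. Choose a matrix $U'$ over $R$ and $m\geq0$ such that $UU'$ is $\pi^m$ times the identity. Then
$$f_0(\pi^mU'z)=\pi^{2m}(z+h(z)),$$
where $h$ has coefficients in $R$ and only terms of degree at least $2$. Since $R'$ is complete, $z\mapsto z+h(z)$ is a bijection of $(\pi R')^g$. Hence $n_0=2m+1$ has the required property. For any such $n_0$ and all $n\ge n_0$, the map $f_n$ is surjective on points in all test rings. It is smooth by Lemma \ref{smoothlem}, so $N_n=\ker f_{n,k}$ and $\dim Q_n=g$.

(iii) As $\sT_k$ is smooth, (B3) and (B4) show inductively that $\sT\to\sG$ factors through every $\sG_n$. Put
$$\Delta_n:=\ell_R(\coker\Lie f_n)-\ell_R\big((\Lie\sG_n\cap\Lie T)/\Lie\sT\big),$$
so that $\Delta_0=\Delta(G/E)$ by Lemma \ref{defectlem}. The lattice $\Lie\sG_{n+1}$ has colength $\dim Q_n$ in $\Lie\sG_n$, and $\Lie\sE_{n+1}$ has colength $g$ in $\Lie\sE_n$. By additivity of lengths,
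$$\Delta_{n+1}=\Delta_n+\dim Q_n-g.$$
For $n\ge n_0$, the map $\Lie f_n$ is surjective. Moreover $\ker f_n$ is a smooth model of $T$, so it maps to $\sT$. Hence $\Delta_n=0$ for such $n$, and the formula follows.
\end{proof}

\begin{corollary}[Overkamp--Suzuki \cite{OS}]\label{perfcor}
If $k$ is perfect, every extension has defect zero.
\end{corollary}

\begin{proof}
Let $R'$ be the completed strict Henselisation of $R$. By (B2) and Theorem \ref{formula}(i), each $\phi_n$ is bijective on $\bar k$-points. The component group of $\sG_k$ is finitely generated \cite[Proposition 3.5]{HN}, and hence so are those of the $\sG_{n,k}$ and the $Q_n$. The cokernel of $Q_n^0\to\sE^0_{n,k}$ is thus a smooth connected group whose group of $\bar k$-points is finitely generated, so it is trivial. Therefore $\dim Q_n=g$ for all $n$.
\end{proof}

When $k$ is imperfect, surjectivity on points has a different effect.

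\begin{proposition}\label{engine}
Suppose that $p^s\le[k:k^p]$, and let $G$ be an extension of $E$. There is a finite set $\Sigma\subseteq E(\tK)$ with the following property. If a push-out $G'$ of $G$ is not Néron-exact, and all points of $\Sigma$ lift to $G'(\tK)$, then
$$\Delta(G'/E)\le1-p^s.$$
\end{proposition}

\begin{proof}
Choose $n_0$ for $G$ as in Theorem \ref{formula}(ii). The same $n_0$ works for every push-out of $G$. For each $n<n_0$, apply Lemma \ref{jetlem} to $\sE_{n,k}$, and lift the resulting point to $x_n\in\sE_n(\tR)$. Put $\Sigma:=\{x_0,\dots,x_{n_0-1}\}$.

Let $\phi'_n\colon Q'_n\to\sE_{n,k}$ be the homomorphisms attached to $G'$. By Theorem \ref{formula}(i), the reduction of $x_n$ lies in $\phi_n'(Q_n'(\tk))$. So $\dim Q'_n\ge g$ for $n<n_0$, and $\dim Q'_n=g$ for $n\ge n_0$. Since $\sG'\to\sE$ is not smooth and $\Lie\sG'_k\to\Lie Q'_0$ is surjective, $\Lie\phi'_0$ has rank less than $g$. Hence $\dim Q_0'\ge g+p^s-1$. Now apply Theorem \ref{formula}(iii).
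\end{proof}

\subsection{Norms and covers of tori}

In this subsection $k$ is imperfect. We construct covers of a torus to which given $\tK$-points lift, but which are trivial to high order at the origin of the Néron model.

\begin{lemma}\label{normlem}
Let $L/K$ be a finite separable extension and $u\in(L\otimes_K\tK)^\times$. There is a non-zero étale $L$-algebra $A$ with $\Tr_{A/L}(\Og_A)\subseteq\pi\Og_L$ such that $u$ is a norm from $A\otimes_K\tK$.
\end{lemma}

\begin{proof}
The condition on the trace is stable under finite products of algebras, so the elements $u$ for which the lemma holds form a subgroup $\mathcal N$. Let $\varpi$ be a uniformiser and $l$ the (imperfect) residue field of $L$. The ring $\Og_L\otimes_R\tR$ is a finite product of complete discrete valuation rings $\Lambda$ with uniformiser $\varpi$. The residue field $\widetilde l$ of each factor is separably closed, separable over $l$, and satisfies $\widetilde l=\widetilde l^{\,p}[l]$. It suffices to treat one factor $\Lambda$ at a time.

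Call $b\in\Og_L$ \emph{good} if its residue class is not in $l^p$; it is then not in $\widetilde l^{\,p}$ either. Let $\psi\in\Og_L[Z]$ be monic and separable with $\psi\equiv Z^p-b\pmod\pi$, and suppose that $b$ is good or that $\psi$ is an Eisenstein polynomial. Then $\Og_L[Z]/(\psi)$ is a discrete valuation ring. Modulo $\pi$, its trace vanishes and its norm is $\sum h_iZ^i\mapsto\sum h_i^pb^i$. So its field of fractions is a permissible $A$. Taking $\psi=Z^p+\pi Z-\varpi$ shows that $\mathcal N$ contains a uniformiser of $\Lambda$.

Next we show that $1+\pi\Lambda\subseteq\mathcal N$. Let $w\in\Lambda$, let $b$ be good, and put $\psi:=Z^p+\pi^2Z-b$. The reduction of $w\psi(Z)-Z$ has derivative $-1$, so there is a $y\in\Lambda$ with $y=w\psi(y)$. The element $\psi(y)$ is a unit, and
$$1+\pi w=\frac{\psi(y)+\pi y}{\psi(y)}.$$
The numerator and the denominator are the norms of $y-Z$ for the polynomials $\psi+\pi Z$ and $\psi$ respectively.

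It remains to show that every unit $u$ of $\Lambda/\pi$ is a product of units of the form $\sum_{i<p} h_i^pb^i$ with $b$ good. Let $\Lambda_0\subseteq\Lambda/\pi$ be the subring of $p$-th powers. It is local, with nilpotent maximal ideal and separably closed residue field. Since $\widetilde l=\widetilde l^{\,p}[l]$ and $\varpi$ is nilpotent in $\Lambda/\pi$, this ring is generated over $\Lambda_0$ by $\Og_L$. Hence there are $b_1,\dots,b_r\in\Og_L$, with $b_1$ good, such that $u$ lies in the image of
$$\Lambda_1:=\Lambda_0[Z_1,\dots,Z_r]/(Z_i^p-b_i^p)\to\Lambda/\pi,\qquad Z_i\mapsto b_i.$$
The non-units of $\Lambda_1$ are nilpotent, so $u$ comes from a unit.

For each monomial $Z^\nu$, one of $Z^\nu$ and $Z^\nu+Z_1$ takes a good value at $(b_1,\dots,b_r)$. Thus $\Lambda_1$ is spanned over $\Lambda_0$ by finitely many $Y\in\Z[Z_1,\dots,Z_r]$ whose values $b_Y$ are good. We have $Y^p=b_Y^p$ in $\Lambda_1$, so $Z\mapsto Y$ defines a map $\Lambda_Y:=\Lambda_0[Z]/(Z^p-b_Y^p)\to\Lambda_1$. The homomorphism
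$$\prod_Y\Res_{\Lambda_Y/\Lambda_0}\Gm\to\Res_{\Lambda_1/\Lambda_0}\Gm$$
of smooth $\Lambda_0$-group schemes is surjective on Lie algebras, hence smooth. It is surjective because its target is connected. Since $\Lambda_0$ is strictly Henselian, it is surjective on $\Lambda_0$-points. This gives the required factorisation of $u$.
\end{proof}

\begin{proposition}\label{coverprop}
Let $V$ be a $K$-torus, $\Sigma\subseteq V(\tK)$ a finite set, and $m\ge1$. There is an extension $S$ of $V$ such that
\begin{itemize}
\item[(a)] all points of $\Sigma$ lift to $S(\tK)$, and
\item[(b)] for every local $R$-algebra $(\Lambda,\fn)$ with $\pi\in\fn$, each point of $\mathscr S(\Lambda)$ which is trivial modulo $\fn$ maps to a point of $\mathscr V(\Lambda)$ which is trivial modulo $\fn^m$.
\end{itemize}
\end{proposition}

\begin{proof}
We first find an extension $S$ satisfying (a) such that $\Lie\mathscr S$ maps to $\pi\Lie\mathscr V$. If $V$ is induced, Lemma \ref{normlem} gives such an $S$ as a product of norm maps, whose kernels are tori. This $S$ is again induced. So we can repeat the construction with lifts of $\Sigma$, and replace $\pi$ by any power $\pi^j$. In general, embed $V$ into an induced torus $P$ and choose $j$ with
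$$\Lie V\cap\pi^j\Lie\mathscr P\subseteq\pi\Lie\mathscr V.$$
Let $P'\to P$ be the extension just constructed for $\pi^j$. Then $S:=V\times_PP'$ has the required properties.

For such an $S$, the ideal of the zero section of $\mathscr V$ pulls back into $\pi\mathscr I+\mathscr I^2$, where $\mathscr I$ is the ideal of the zero section of $\mathscr S$. So points which are trivial modulo $\fn^i$, with $i\ge1$, map to points which are trivial modulo $\fn^{i+1}$. A tower of $m$ such extensions, each formed with lifts of the previous finite set, satisfies (a) and (b).
\end{proof}

\subsection{Push-outs}

\begin{theorem}\label{pushthm}
Suppose that $1<p^s\le[k:k^p]$, and let $0\to T\to G\to E\to0$ be an extension.
\begin{itemize}
\item[(i)] If $G$ is Néron-exact, then so are all its push-outs. In particular, they have defect zero.
\item[(ii)] If $G$ is not Néron-exact, then some push-out has defect at most $1-p^s$.
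\item[(iii)] If $G$ is not Néron-exact and $\Delta(G/E)\ge0$, then the defects of its push-outs are unbounded below.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The surjection $\Lie\sG\to\Lie\sE$ factors through $\Lie\sG'$ for every push-out $G'$. Apply Lemmata \ref{smoothlem} and \ref{defectlem}.

(ii) Embed $T$ into an induced torus $P$ and put $V:=P/T$. Let $H$ be the push-out of $G$ along $T\to P$. There is a homomorphism $\gamma\colon H\to V$ which extends $P\to V$ and has kernel $G$.

Let $(\widehat\Og,\fn)$ be the completed local ring of $\sE$ at the origin of the special fibre, and let $\widehat x\in\sE(\widehat\Og)$ be the tautological point. Choose an affine open neighbourhood $\mathscr U$ of the origin of $\mathscr H_k$ in $\mathscr H$. Let $W$ be the fibre of $\mathscr U\to\sE\times_R\mathscr V$ over $(\widehat x,0)$. This is an affine $\widehat\Og$-scheme of finite type. A point of $W(\widehat\Og)$ would lift $x^\circ$ to a point of $G=\ker\gamma$ over the field of fractions of $R^\circ$. By Lemma \ref{smoothlem}, no such lift exists. By (B5), there is an $m$ such that
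$$W(\widehat\Og/\fn^m)=\emptyset.$$

Let $\Sigma\subseteq E(\tK)$ be as in Proposition \ref{engine}. Since $P$ is induced, $\Sigma$ is the image of a finite set $\Sigma_H\subseteq H(\tK)$. Apply Proposition \ref{coverprop} to $\gamma(\Sigma_H)$ and $m$, and put
$$G':=H\times_VS.$$
The kernel of $G'\to E$ is $P\times_VS$. This is an extension of $S$ by $T$, so it is a torus. The map $G\to G'$, $y\mapsto(y,0)$, makes $G'$ a push-out of $G$, and all points of $\Sigma$ lift to $G'(\tK)$.

Suppose that $\sG'\to\sE$ is smooth. Then $\widehat x$ lifts to a point of $\sG'(\widehat\Og)$ which is trivial modulo $\fn$. Its image in $\mathscr S(\widehat\Og)$ is trivial modulo $\fn$, so its image in $\mathscr V(\widehat\Og)$ is trivial modulo $\fn^m$. Its image in $\mathscr H(\widehat\Og)$ therefore defines a point of $W(\widehat\Og/\fn^m)$, a contradiction. So $G'$ is not Néron-exact, and Proposition \ref{engine} gives $\Delta(G'/E)\le1-p^s$.

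(iii) By (ii), there is a push-out of negative defect. Let $G_1$ be any such push-out, and $T_1:=\ker(G_1\to E)$. It suffices to find a push-out of smaller defect, because defects are integers by Lemma \ref{defectlem}(ii). The group $G\times_EG_1\cong G\times T_1$ is an extension of $G_1$ by $T$, with defect
\begin{equation}\label{reldefect}
c(G)+c(T_1)-c(T)-c(G_1)=\Delta(G/E)-\Delta(G_1/E).
\end{equation}
This is positive, so the extension is not Néron-exact. By (ii), it has a push-out $0\to T'\to G_2\to G_1\to0$ with $\Delta(G_2/G_1)<0$. The kernel of $G_2\to E$ is an extension of $T_1$ by $T'$, which is split by $T_1\to G\times_EG_1\to G_2$. Hence $G_2$ is an extension of $E$ and a push-out of $G$, and
$$\Delta(G_2/E)=\Delta(G_2/G_1)+\Delta(G_1/E)<\Delta(G_1/E).\qedhere$$
\end{proof}

\noindent\textbf{Remark.} The bound in (ii) is optimal. Suppose that $[k:k^p]=p^s$, and let $b$ run through lifts of the non-trivial monomials, with exponents less than $p$, in a $p$-basis of $k$. Let $A$ be the product of the fields defined by the polynomials $Z^p+\pi^2Z-b$ and $Z^p+(\pi+\pi^2)Z-b$, and consider the norm map $G=\Res_{A/K}\Gm\to E=\Gm$. As in Lemma \ref{normlem}, all elements of $1+\pi R'$ are norms, for any test ring. The map $\sG_k^0\to\Gm$ is a smooth surjection onto $\Res_{k^{1/p}/k}\Gm$, followed by the $p$-th power map, which is injective on $k'$-points. Thus $\dim Q_0=p^s$ and $\Delta(G/E)=1-p^s$.

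If a push-out $G_1$ is not Néron-exact, the character of the identity component of its special fibre has zero differential, so its values on $k'$-points lie in $(kk'^p)^\times$. All units of $R'$ with such residue classes are norms. Hence $G\times_EG_1\to G_1$ is Néron-exact, and \eqref{reldefect} gives $\Delta(G_1/E)=1-p^s$.

\section{Chai's conjecture for Jacobians}

Let $X$ be a smooth proper curve over $K$ with Jacobian $J$, and let $\sX$ be a proper flat regular model; one exists by \cite[Chapter 8.3, Corollary 3.51]{Liu}. An $X$-curve $C$ is geometrically reduced. The map $\Pic^0_{C/K}\to J$ is surjective with smooth connected affine kernel, and $\Pic^0_{C/K}$ is the preimage of $J$ in $\Pic_{C/K}$ \cite[Chapter 9.2, Corollaries 11 and 13]{BLR}. So $\Pic^0_{C/K}$ is an extension of $J$ in our sense.

For a field $F\supseteq K$, let $\Pic^0(X_F)\subseteq J(F)$ be the subgroup of points which are represented by line bundles on $X_F$. We have
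\begin{equation}\label{imageeq}
\Pic^0(X_F)\subseteq\operatorname{im}\big(\Pic^0_{C/K}(F)\to J(F)\big),
\end{equation}
because a line bundle on $X_F$ can be given by a divisor which avoids the preimage of the singular locus. If $X$ is geometrically connected and $C(F)\ne\emptyset$, then \eqref{imageeq} is an equality \cite[Chapter 8.1, Proposition 4]{BLR}.

\subsection{Rigidificators and the Néron model}

In this subsection $X$ is geometrically connected. Let $D=\Spec A$ be a non-empty closed subscheme of $X$ which is étale over $K$, and let $B\subseteq A$ be a subfield containing $K$. The push-out $X\cup_D\Spec B$ exists \cite{Fer}. It is an $X$-curve, and the toric part of its Jacobian is $\Res_{A/K}\Gm/\Res_{B/K}\Gm$ \cite[Proposition 2.30]{Ov2}. For $B=K$ we obtain an extension
$$0\to T_D\to G_D\to J\to0,\qquad T_D=\Res_{A/K}\Gm/\Gm.$$
The group $G_D$ classifies line bundles of degree zero on $X$ with a trivialisation along $D$. By Lemma \ref{defectlem}(i), we have $\Lie\sT_D=\Og_A/R$.

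The next proposition is close to the descriptions of Néron models in \cite{Ray,JRS,Ov}. We give a proof, as we need it without any hypothesis on $k$ or on $\sX_k$.

\begin{proposition}\label{rigprop}
There is an isomorphism $\Lie\sG_D/\Lie\sT_D\cong H^1(\sX,\Og_\sX)$ which is compatible with the maps to $\Lie J=H^1(X,\Og_X)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} If $D\subseteq D'$, the surjections $G_{D'}\to G_D$ and $T_{D'}\to T_D$ have the same kernel, which is an induced torus. By Lemma \ref{defectlem}(i), the module $\Lie\sG_D/\Lie\sT_D$ and its map to $\Lie J$ are therefore independent of $D$. We are free to choose $D$.

\emph{Step 2.} We choose $D$ such that its closure $\sD$ in $\sX$ is regular and the map $\Gamma(\sX_k,\Og)\to\Gamma(\sD_k,\Og)$ is injective. Let $h\in\Gamma(\sX_k,\Og)$ be non-zero. As $\sX_k$ has no embedded points, $h$ is non-zero at the generic point of some irreducible component. At a general closed point $x$ of this component there are regular parameters $z,w$ of $\Og_{\sX,x}$ such that, up to units, $\pi=z^m$ and $h$ is the image of $z^j$ with $j<m$.

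Adding an element of $\pi^2\Og_{\sX,x}$ to $w$, we may assume that $dw\neq0$ on $X$. Subtracting an element of $\pi^2R$, we may then assume that $0$ is not a branch point of $w\colon X\to\mathbf P^1_K$. Now $\Og_{\sX,x}/(w)$ is a discrete valuation ring with uniformiser $z$, in which $h$ is non-zero modulo $\pi$. Since $R$ is Henselian, its spectrum is the closure of a closed point of $X$, and this point is étale over $K$. The space $\Gamma(\sX_k,\Og)$ has finite dimension, so the union of finitely many such closures, through distinct points $x$, has the required properties. In particular $\sD=\Spec\Og_A$.

\emph{Step 3.} Let $\mathscr I$ be the ideal of $\sD$. We have $H^0(\sX_k,\mathscr I_k)=0$. By cohomology and base change, $H^1(\sX,\mathscr I)$ is free, and $H^0(\mathscr I)$ vanishes after every base change. Thus $\sD$ is a rigidificator. The functor $\mathscr P$ of line bundles on $\sX$ with a trivialisation along $\sD$ is then a smooth algebraic group space over $R$ \cite[Théorème 2.3.1, Corollaire 2.3.2]{Ray}. Its Lie algebra is $H^1(\sX,\mathscr I)$, and $\mathscr P^0_K=G_D$. The Néron property, which extends to algebraic spaces by étale descent, gives a map $\mathscr P^0\to\sG_D$. Hence $H^1(\sX,\mathscr I)\subseteq\Lie\sG_D$.

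Conversely, let $(\mathscr L,\tau)$ be the universal pair on $X\times_KG_D$. Extend $\mathscr L$ to the regular scheme $\sX\times_R\sG_D^0$. After twisting by the inverse of its restriction to $\sX\times0$, we may assume that $(\mathscr L,\tau)$ restricts to the trivial pair on $\sX\times0$. The divisor of $\tau$ on the regular scheme $\sD\times_R\sG_D^0$ is supported on the special fibre. Since $\sG^0_{D,k}$ is geometrically integral, this divisor is pulled back from $\sD$. Restriction to $\sD\times0$ shows that it is zero. So $(\mathscr L,\tau)$ defines a morphism $\sG_D^0\to\mathscr P$ which preserves zero sections and extends the inclusion of $G_D$. Hence $\Lie\sG_D=H^1(\sX,\mathscr I)$.

\emph{Step 4.} The claim now follows from the exact sequence
$$0\to\Og_A/R\to H^1(\sX,\mathscr I)\to H^1(\sX,\Og_\sX)\to0.\qedhere$$
\end{proof}

Thus $\lambda$ is identified with the map $\Lie\sG_D/\Lie\sT_D\to\Lie\sJ$.

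\begin{corollary}\label{lengthcor}
If an $X$-curve $C$ has a $K$-rational point, then
$$\Delta(C)=\ell_R(\coker\lambda)-\ell_R(\ker\lambda).$$
\end{corollary}

\begin{proof}
The inclusion \eqref{imageeq} is an equality both for $C$ and for $X\cup_D\Spec K$. So $\Delta(C)=\Delta(G_D/J)$ by Lemma \ref{defectlem}(iii). Now apply Lemma \ref{defectlem}(ii) and Proposition \ref{rigprop}.
\end{proof}

There is no reason why the push-outs constructed in Theorem \ref{pushthm} should be Jacobians, so we shall use different ones. For a finite separable extension $B/K$, put
$$G_D^B:=J\times_{\Res_{B/K}J_B}\Res_{B/K}(G_D)_B.$$
This is an extension of $J$ by $\Res_{B/K}(T_D)_B$, and a push-out of $G_D$. A point of $J(F)$ lifts to $G_D^B(F)$ if and only if it lifts to $G_D(F\otimes_KB)$.

\begin{lemma}\label{realiselem}
There is an $X$-curve $C$ with $\Delta(C)=\Delta(G_D^B/J)$.
\end{lemma}

\begin{proof}
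Choose a finite separable extension $A'/B$ with $X(A')\ne\emptyset$. Choose an étale map $U\to\mathbf A^1_K$, where $U\subseteq X$ is open and $U(A')\ne\emptyset$. As $A'$ is Henselian, the image of $U(A')$ is open in $A'$. It is therefore not contained in the union of the finitely many proper subextensions of $A'/K$. Hence $X$ has a closed point with residue field $A'$. Put $C:=X\cup_{\Spec A'}\Spec B$. The toric part of its Jacobian is $\Res_{B/K}T'$, where $T'=\Res_{A'/B}\Gm/\Gm$.

Let $F\supseteq K$ be a field and $x\in J(F)$. The restriction map
$$H^1(F,\Res_{B/K}T')\to H^1(F\otimes_KB,\Res_{B/K}T')$$
is injective, because Shapiro's isomorphism onto $H^1(F\otimes_KB,T')$ factors through it. So $x$ lifts to $\Pic^0_{C/K}(F)$ if and only if it lifts to $\Pic^0_{C/K}(F\otimes_KB)$. Since $C(B)\neq\emptyset$, the inclusion \eqref{imageeq} is an equality over each factor of $F\otimes_KB$. The last condition is therefore equivalent to $x$ lifting to $G_D(F\otimes_KB)$, that is, to $G^B_D(F)$. Lemma \ref{defectlem}(iii) gives the claim.
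\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{mainthm}
Let $X$ be a smooth proper curve over $K$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Delta(C)=0$ for all $X$-curves $C$;
\item[(b)] $k$ is perfect, or $\lambda\colon H^1(\sX,\Og_\sX)\to\Lie\sJ$ is an isomorphism.
\end{itemize}
Moreover, if $X$ is geometrically connected, $H^1(\sX,\Og_\sX)$ has non-zero torsion, and $p^s\le[k:k^p]$, then $\Delta(C)\le1-p^s$ for some $X$-curve $C$.
\end{theorem}

\begin{proof}
We begin with the last claim. Let $D=\Spec A$ be a closed point of $X$ with $A\subseteq K^{\mathrm{sep}}$. By Proposition \ref{rigprop}, there is an element
$$\theta\in\Lie\sG_D\cap\Lie T_D,\qquad\theta\notin\Lie\sT_D.$$
Represent $\theta\in\Lie T_D=A/K$ by $w\in A$. Then $w\notin K+\Og_A$, which means that $v(w-u)<0$ for all $u\in K$. Choose a perfecting extension $M$ as in Lemma \ref{perflem}(ii). Let $\Sigma\subseteq J(\tK)$ be the set attached to $G_D$ by Proposition \ref{engine}. By Lemma \ref{perflem}(i), there is a finite subextension $B$ of $M/K$ such that all points of $\Sigma$ lift to $G^B_D(\tK)$.

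We claim that $G_D^B$ is not Néron-exact. The image of $\theta$ in $\Lie G_D^B$ lies in the Lie algebra of the Néron lft-model, by functoriality. It also lies in $\Lie\Res_{B/K}(T_D)_B=(A\otimes_KB)/B$. If $G_D^B$ were Néron-exact, it would lie in the Néron Lie algebra of this torus, which is $\Og_{A\otimes_KB}/\Og_B$. Applying the multiplication map $A\otimes_KB\to K^{\mathrm{sep}}$, we would find $u\in B$ with $v(w-u)\ge0$. This contradicts the choice of $M$.

Proposition \ref{engine} now gives $\Delta(G^B_D/J)\le1-p^s$, and Lemma \ref{realiselem} provides the curve $C$.

For the equivalence, let $X_i$ be the connected components of $X$ and put $K_i:=\Gamma(X_i,\Og_{X_i})$. The fields $K_i$ are separable over $K$, and $X_i$ is smooth and geometrically connected over $K_i$. The components of $\sX$ are regular models of the $X_i$ over $\Og_{K_i}$. We have $J=\prod_i\Res_{K_i/K}\Pic^0_{X_i/K_i}$, and $\lambda$ is the direct sum of the corresponding maps $\lambda_i$.

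(b)$\Rightarrow$(a): If $k$ is perfect, this is Corollary \ref{perfcor}. Suppose that $\lambda$ is surjective, and choose non-empty closed subschemes $D_i\subseteq X_i$ which are étale over $K$. By Proposition \ref{rigprop} and Lemma \ref{smoothlem}, for any test ring, every point of $\sJ^0(R')$ lifts to $\prod_i\Res_{K_i/K}G_{D_i}$. It therefore lies in $\Pic^0(X_{K'})$, and by \eqref{imageeq} it lifts to $\Pic^0_{C/K}(K')$ for every $X$-curve $C$. By Lemmata \ref{smoothlem} and \ref{defectlem}, $\Pic^0_{C/K}$ is Néron-exact and $\Delta(C)=0$.

(a)$\Rightarrow$(b): Suppose that $k$ is imperfect and that some $\lambda_i$ is not an isomorphism. The residue field $k_i$ of $K_i$ is imperfect as well. There is an $X_i$-curve $C_i$ over $K_i$ with non-zero defect. Indeed, if $\lambda_i$ is not injective, this follows from the first part of the proof with $s=1$. If $\lambda_i$ is injective, then $X_i\cup_{D_i}\Spec K_i$ has positive defect by Corollary \ref{lengthcor}. Let $C$ be the disjoint union of $C_i$ and the $X_j$ with $j\ne i$, regarded as a curve over $K$. By (B1) and Lemma \ref{defectlem}(ii), $\Delta(C)$ is $[k_i:k]$ times the defect of $C_i$ over $K_i$. So $\Delta(C)\neq0$.
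\end{proof}

\subsection{A criterion in terms of the genus}

\begin{theorem}\label{genusthm}
\begin{itemize}
\item[(i)] If no connected component of $X_{\overline K}$ has genus congruent to $1$ modulo $p$, then $\Pic^0_{C/K}$ is Néron-exact for every $X$-curve $C$. In particular, $\Delta(C)=0$.
\item[(ii)] Let $g\equiv1\pmod p$ be positive and suppose that $1<p^s\le[k:k^p]$. There are a smooth proper geometrically connected curve $X$ of genus $g$ over $K$ and an $X$-curve $C$ with $\Delta(C)\le1-p^s$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use a classical argument from the period-index problem (cf.\ \cite{Lic}). Let $Y$ be a smooth proper geometrically connected curve of genus $g\ge2$ over a field $F$. The subgroup $\Pic(Y)\subseteq\Pic_{Y/F}(F)$ is the kernel of a homomorphism $\beta\colon\Pic_{Y/F}(F)\to\Br F$. Let $x\in\Pic^0_{Y/F}(F)$ be non-zero, and let $\omega$ be the canonical class. By the Riemann--Roch theorem, the effective divisors in the class $x+\omega$ form a Severi--Brauer variety of dimension $g-2$. Up to sign, its Brauer class is $\beta(x+\omega)=\beta(x)$. Hence $(g-1)\beta(x)=0$.

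Apply this to the components of $X_{K'}$ over their fields of constants; components of genus zero do not contribute to $J$. We find an integer $m$ prime to $p$ with $mJ(K')\subseteq\Pic^0(X_{K'})$. The claim follows from \eqref{imageeq} and Lemma \ref{smoothlem}(d).

(ii) By Theorem \ref{mainthm}, it suffices to find $X$ such that $H^1(\sX,\Og_\sX)$ has non-zero torsion, or equivalently such that $\Gamma(\sX_k,\Og)\ne k$. Put $h:=1+(g-1)/p$. As $k$ is infinite, there are $e_0,\dots,e_h\in R$ with distinct residue classes. Let $\mathscr Z$ be the double cover of $\mathbf P^1_R$, étale over infinity, with affine equation
$$y\Big(y+\prod_{i=0}^h(x-e_i)\Big)=\pi.$$
It is semistable, with smooth generic fibre of genus $h$. Its special fibre consists of two projective lines meeting in $h+1\ge2$ rational points. A connected $\Z/p\Z$-cover of the dual graph gives a geometrically connected étale $\Z/p\Z$-cover of $\mathscr Z_k$. Since $R$ is Henselian, it lifts to an étale $\Z/p\Z$-cover $\mathscr Y\to\mathscr Z$. The generic fibre of $\mathscr Y$ is smooth and geometrically connected of genus $g$.

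Let $L:=K(z)$ with $z^p-z=\pi^{-1}$. This is a totally ramified cyclic extension of degree $p$, also in characteristic zero. Indeed, $(z+Z)^p-(z+Z)-\pi^{-1}$ has coefficients in $\Og_L$ and reduces to $Z^p-Z$, so it splits. Let $\Z/p\Z$ act diagonally on the normal scheme $\mathscr Y\times_R\Spec\Og_L$. The action is free. The quotient $\sX_0$ is a normal proper model of a twist $X$ of $\mathscr Y_K$.

Let $\varpi$ be a uniformiser of $L$. The Galois group fixes $\varpi$ modulo $\varpi^2$, so it fixes the class of $\varpi^{p-1}$ in $\Og_L/\pi$. This class descends to a nilpotent function on $\sX_{0,k}$ which is non-zero at the generic points. Let $\sX\to\sX_0$ be a desingularisation. It is an isomorphism over those points, so $\sX_k$ carries a non-zero nilpotent function.
\end{proof}

\subsubsection{An example}\label{examplepar}

The curves of Theorem \ref{genusthm}(ii) have negative defect. We now show that $\lambda$ can be injective without being surjective. So positive defects also occur, and condition (b) of Theorem \ref{mainthm} cannot be weakened to cohomological flatness.

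\begin{proposition}
Every extension $G$ with $\dim G<p$ is Néron-exact. If $K$ has characteristic $p$ and $k$ is imperfect, there is a geometrically connected curve $X$ of genus one for which $\lambda$ is injective with cokernel of length $\lfloor p/2\rfloor$, and an $X$-curve $C$ with $\dim\Pic^0_{C/K}=p$ and $\Delta(C)=\lfloor p/2\rfloor$.
\end{proposition}

\begin{proof}
For the first claim we may assume that $E\ne0$, so $\dim T\le p-2$. The character lattice of $T$ then has no automorphism of order $p$. Hence $T$ splits over an extension of degree $m$ prime to $p$, and $m$ kills $H^1(K',T)$ for all test rings. Apply Lemma \ref{smoothlem}(d).

For the second claim, it suffices by Corollary \ref{lengthcor} to find $X$ as stated which has an étale closed subscheme $D$ of degree $p$; we then take $C=X\cup_D\Spec K$. Choose $a\in R$ whose residue class is not in $k^p$.

\emph{1st case: $p$ is odd.} Let $K_2:=K(\varpi)$ with $\varpi^2=\pi$, and $L:=K_2(y)$ with $y^p-\varpi^{p-1}y=a$. Put $R_2:=R[\varpi]$, so that $\Og_L=R_2[y]$. The extension $L/K$ is Galois with dihedral group $\Gamma=\langle\sigma,\tau\rangle$, where $\sigma(\varpi,y)=(\varpi,y+\varpi)$ and $\tau(\varpi,y)=(-\varpi,y)$. Let $E_0$ be an elliptic curve over $\mathbf F_p$ with a rational point $P$ of order $p$ \cite[Theorem 4.1]{Wat}. Let $\sigma$ act on $E_0$ as translation by $P$, and $\tau$ as $-1$. Put $X:=(E_0\times\Spec L)/\Gamma$. The subgroup generated by $P$ descends to an étale subscheme $D\subseteq X$ of degree $p$.

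Since $\sigma$ acts freely, $\sX_2:=(E_0\times\Spec\Og_L)/\langle\sigma\rangle$ is a regular model of $X_{K_2}$. As $H^2(\sX_2,\Og)=0$, the Hochschild--Serre spectral sequence gives a $\tau$-equivariant exact sequence
$$0\to H^1(\langle\sigma\rangle,\Og_L)\to H^1(\sX_2,\Og)\to H^1(E_0,\Og)\otimes R_2\to H^2(\langle\sigma\rangle,\Og_L)\to0.$$
The third term is the Néron Lie algebra of $J_{K_2}\cong (E_0)_{K_2}$, so its $\tau$-invariants are $\Lie\sJ$ \cite[Theorem 4.2]{Edi}. The scheme $\sX_2/\langle\tau\rangle$ has tame quotient singularities, which are rational. So $H^1(\sX_2,\Og)^\tau=H^1(\sX,\Og)$ for a desingularisation $\sX$. Taking $\tau$-invariants, we obtain
$$\ker\lambda=H^1(\Gamma,\Og_L),\qquad\coker\lambda=H^2(\langle\sigma\rangle,\Og_L)^\tau.$$

The $\tau$-invariants of $\Og_L/\pi$ are the polynomials $h(y)$ over $k$ of degree less than $p$, and $\sigma h-h=\varpi h'(y)$. So $(\Og_L/\pi)^\Gamma=k$, and the torsion module $H^1(\Gamma,\Og_L)$ vanishes. Next, $\Tr_{L/K_2}(y^i)=0$ for $i<p-1$, and $\Tr_{L/K_2}(y^{p-1})=-\varpi^{p-1}$. Hence $H^2(\langle\sigma\rangle,\Og_L)\cong R_2/\varpi^{p-1}$, with $\tau$ acting as minus its natural action. The invariants have length $(p-1)/2$ over $R$.

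\emph{2nd case: $p=2$.} Let $\sX$ be the double cover of $\mathbf P^1_R$ given by
$$y^2+\pi^3xzy=ax^4+\pi z^4,$$
where $y$ has weight $2$. Its generic fibre $X$ is smooth of genus one, and the fibre $D$ over $x=z=1$ is étale. Where $x\ne0$, the special fibre is the regular scheme $\mathbf A^1_{k(\sqrt a)}$. At its remaining point, $x$ and $y$ generate the maximal ideal of $\sX$. So $\sX$ is regular. The module $H^1(\sX,\Og)=H^1(\mathbf P^1_R,\Og(-2))$ is free, and its dual is generated by $\omega=dx/(\pi^3x)$ in the chart $z=1$.

Over $K(\sqrt a)$, the substitution $\xi=\pi\sqrt a\,x$, $\eta=\sqrt a\,(y+\sqrt a\,x^2)$ transforms the equation into
$$\eta^2+\pi^2\xi\eta=\xi^3+a\pi,$$
and $\pi\omega$ into $d\xi/(\pi^2\xi)$. Isomorphisms of elliptic curves descend along purely inseparable extensions, so this is a Weierstrass equation for $J$ over $K$. It defines a regular scheme, so it is minimal and $\pi\omega$ is a Néron differential. Hence $\lambda$ is injective with cokernel of length one.
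\end{proof}

\end{document}
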